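\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\thatsall}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title{Exponential Decay and Its Failure for Finite Energy Weak Solutions to the Barotropic Compressible Navier-Stokes Equations in 3D Bounded Domains}
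\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the barotropic compressible Navier-Stokes equations with pressure $\rho^\ga$ and no-slip boundary condition in a three-dimensional bounded domain, we prove that every finite energy weak solution converges exponentially to equilibrium if $\ga>5/4$. Such decay was known for $\ga>3/2$. We also show that the result cannot be extended to all $\ga>1$: for $1<\ga<21/20$ there are finite energy renormalized weak solutions, satisfying the energy inequality, whose relative energy decays arbitrarily slowly or does not tend to zero. The first result rests on a momentum estimate valid up to the boundary, and the second on convex integration with small, dense and fast lumps of fluid.
\end{abstract}

Math Subject Classification: 35Q30; 76N10; 35B40.

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded domain. The density $\rho\ge0$ and the velocity $u$ of a viscous barotropic fluid in $\Om$ satisfy
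\begin{equation}\label{NS}
\begin{cases}\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\na P=\dv S(u),\end{cases}
\end{equation}
where
$$P=\rho^\ga\ \ (\ga>1),\qquad S(u)=\mu(\na u+\na u^T)+\lambda\dv u\,\Id,\qquad \mu>0,\quad2\mu+3\lambda\ge0 .$$
The initial and boundary conditions are
\begin{equation}\label{IB}
(\rho,\rho u)|_{t=0}=(\rho_0,m_0),\qquad u|_{\pa\Om}=0 .
\end{equation}

Global weak solutions with large data were constructed by Lions \cite{L} for $\ga\ge9/5$ and by Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP} for $\ga>3/2$. This barrier has recently been crossed. Hong-Peng-Zhu \cite{HPZ} obtained existence on the torus for $\ga>4/3$, and state in a remark that their result extends to smooth bounded domains. Liu-Zhang \cite{LZ} obtained existence in $\R^3$ for $\ga>9/8$.

As for the large-time behavior, Feireisl-Petzeltov\'a \cite{FP} proved convergence to equilibrium for $\ga>3/2$. Exponential rates under pointwise bounds on the density were given by Padula \cite{P} and Fang-Zi-Zhang \cite{FZZ}. Peng-Shi \cite{PS} removed those bounds and proved exponential decay of the Lions-Feireisl solutions for $\ga>3/2$. Their theorem was extended to large potential forces by Kang-Peng-Xiong \cite{KPX} and Song-Xiong \cite{SX}, and to non-Newtonian stresses by Abbatiello-Feireisl \cite{AF}. For Newtonian fluids in three dimensions these works stay in the range $\ga>3/2$, where
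\begin{equation}\label{sob}
\int_\Om\rho|u|^2dx\le C\|\rho\|_{L^{3/2}}\|\na u\|_{L^2}^2
\end{equation}
bounds the kinetic energy by the dissipation. We ask whether exponential decay holds for every $\ga>1$. It turns out to persist well below $3/2$, and to fail near $1$.

We use the same class of solutions as \cite{FNP,PS}. Put
$$E(t):=\int_\Om\Big(\frac12\rho|u|^2+\frac{\rho^\ga}{\ga-1}\Big)dx,\qquad E_0:=\int_\Om\Big(\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\ga}{\ga-1}\Big)dx<\infty .$$

\begin{definition}\label{Def}
A pair $(\rho,u)$ is a finite energy weak solution of \eqref{NS}--\eqref{IB} if:

$\bullet$ $0\le\rho\in L^\infty(0,\infty;L^\ga(\Om))$, $u\in L^2(0,\infty;H^1_0(\Om))$, and the initial data are attained weakly.

$\bullet$ $E(t)\le E_0$ for a.e. $t$, and $E'+\int_\Om[\mu|\na u|^2+(\lambda+\mu)(\dv u)^2]dx\le0$ in $\mathcal D'(0,\infty)$.

$\bullet$ \eqref{NS} holds in $\mathcal D'((0,\infty)\times\Om)$, and the zero extension of $(\rho,u)$ satisfies \eqref{NS}$_1$ in $\mathcal D'((0,\infty)\times\R^3)$.

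$\bullet$ For every $b\in C^1[0,\infty)$ that is constant for large arguments,
\begin{equation}\label{ren}
b(\rho)_t+\dv(b(\rho)u)=(b(\rho)-\rho b'(\rho))\dv u\quad\mbox{in }\mathcal D'((0,\infty)\times\Om).
\end{equation}
\end{definition}

Write $\overline f$ for the mean of $f$ over $\Om$. The mean density $\rho_s:=\overline{\rho}$ is conserved, and we assume that it is positive. The relative energy is
$$\cE(t):=\int_\Om\Big(\frac12\rho|u|^2+G(\rho)\Big)dx,\qquad G(\rho):=\frac{\rho^\ga-\rho_s^\ga-\ga\rho_s^{\ga-1}(\rho-\rho_s)}{\ga-1},$$
and $\cE_0$ is its value on the initial data. The function $G$ is the one used in \cite{PS}. Our main results are as follows.

\begin{theorem}\label{Th}
Let $\Om$ be of class $C^2$ and let $\ga>5/4$. There are $C_1,C_2>0$, depending only on $\Om,\ga,\mu,\lambda,\rho_s$ and $E_0$, such that every finite energy weak solution satisfies
\begin{equation}\label{decay}
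\cE(t)\le C_2\,\cE_0\exp\{-C_1t\}\quad\mbox{for a.e. }t>0 .
\end{equation}
For any $\ga>1$, \eqref{decay} also holds if $\rho\in L^\infty(0,\infty;L^q(\Om))$ for some $q>3/2$, with constants depending in addition on $q$ and on this norm.
\end{theorem}

\begin{theorem}\label{Th2}
Let $1<\ga<21/20$ and $\rho_s>0$. Let $E_*\in C^\infty[0,\infty)$ satisfy $E_*>0$ and $E_*'<0$, and let $\delta\in C[0,\infty)$ be positive. Then there are $t_0\in(0,1)$, initial data with mean density $\rho_s$, and a finite energy weak solution such that
$$\cE_0=E_*(t_0),\qquad \cE(t)=E_*(t_0+t)\quad\mbox{for a.e. }t>0 .$$
Moreover, $\rho\ge\rho_s/2$, $\rho\in L^\infty(0,\infty;L^q(\Om))$ for every $q<3/2$, and
$$\|\rho(t)-\rho_s\|_{L^\ga}+\|u(t)\|_{H^1}\le\delta(t)\quad\mbox{for all }t\ge0 .$$
\end{theorem}

\begin{remark}
Theorem \ref{Th} covers $\ga=7/5$ (diatomic gases) and $\ga=4/3$. It needs no smallness and no extra integrability of the density. It is a statement about all solutions in the sense of Definition \ref{Def}, and does not assert their existence for $\ga\le3/2$.
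\end{remark}

\begin{remark}
In Theorem \ref{Th2} we may take $E_*(\infty)>0$. Then $\rho\to\rho_s$ and $u\to0$ as fast as we wish, while the kinetic energy does not tend to zero. These solutions have higher integrability of the pressure and no vacuum, so neither property restores the decay. They also show that the threshold $q=3/2$ in Theorem \ref{Th} cannot be lowered.
\end{remark}

\begin{remark}
The range $21/20\le\ga\le5/4$ remains open, and neither endpoint is claimed to be optimal.
\end{remark}

Let us comment on the proofs. A lump of mass $M$ and radius $r$ moving at speed $U$ has energy $MU^2$ and dissipates at the rate $rU^2$. The obstruction to decay is thus a lump with $M\gg r$, which for $\ga<3/2$ may have very little internal energy.

For Theorem \ref{Th} we show that such lumps carry only a small part of the kinetic energy. We follow the strategy of Liu-Zhang \cite{LZ}, who derive a fractional bound on the momentum in $\R^3$ from a projected form of Serre's determinant estimate \cite{Se} and a covering argument. No novelty is claimed for the interior estimate. For decay, however, the bound must hold up to the no-slip boundary and must be proportional to the relative energy, however small this is. We work in flat cells along the boundary, and use that the normal stress is small in most of them, see \eqref{normal}. Test fields normal to the boundary are familiar from the stationary theory \cite{FSW}; ours is adapted to an arbitrary set of cells. The momentum bound then replaces \eqref{sob} in the Bogovskii argument of \cite{PS}.

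For Theorem \ref{Th2} we use convex integration \cite{DS}, with a positive Reynolds stress and with the lumps as building blocks. The pressure of a lump is held by a divergence-free stress, whose reaction is absorbed by the inertia of the surrounding fluid. Temporal correctors go back to \cite{BV}, and moving concentrated blocks were used for the Euler equations in \cite{BCK}. Convex integration was applied to \eqref{NS} by Huang-Zhou \cite{HZ}, without an energy inequality.

Section 2 contains preliminary lemmas. Theorems \ref{Th} and \ref{Th2} are proved in Sections 3 and 4.

\section{Preliminaries}

Functions on $\Om$ are extended by zero. Let $\eta=c\exp(-1/(1-|x|^2))1_{B_1}$ be the standard mollifier, $\eta_r=r^{-3}\eta(\cdot/r)$, and $[f]_r=\eta_r*f$. Then $\eta_r+r|\na\eta_r|\le C\eta_{2r}$. We write $I_\beta f=|\cdot|^{\beta-3}*f$.

First, we recall the Bogovskii operator.

\begin{lemma}[\cite{B}, {\cite[Section III.3]{G}}]\label{bog}
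Let $\Om$ be of class $C^2$. There is a linear operator $\cB$, bounded from $L^p(\Om)$ to $W^{1,p}_0(\Om)^3$ for all $1<p<\infty$, which maps $C_c^\infty(\Om)$ to $C_c^\infty(\Om)^3$ and satisfies $\dv\cB f=f$ when $\overline f=0$. It has the form $\cB f(x)=\int_\Om\mathcal N(y,x-y)f(y)dy$, where $\mathcal N(y,z)$ is smooth for $z\ne0$ and, on bounded sets,
$$|\mathcal N|+|\na_y\mathcal N|\le C|z|^{-2},\qquad|\na_z\mathcal N|\le C|z|^{-3}.$$
\end{lemma}

The kernel bounds are read off from the construction. Indeed, $\mathcal N$ is a smooth kernel of finite rank plus finitely many kernels $\phi(y)z\int_1^\infty\omega(y+sz)s^2ds$ with $\phi,\omega\in C_c^\infty(\R^3)$.

\begin{lemma}\label{comm}
There is a bounded linear operator $\mathcal T$ on $L^2(\Om)^3$ such that $\cB\dv g=\mathcal Tg$ whenever the zero extension of $g\in L^2(\Om)^3$ has divergence in $L^2(\R^3)$. For $b\in L^\infty(\Om)$, $U\in H^1_0(\Om)^3$ and $0<\beta<1$,
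$$|\mathcal T(bU)|\le C|U||\na\cB b|+C(\beta)\|b\|_{L^\infty}I_\beta(|U|+|\na U|)\quad\mbox{a.e. in }\Om .$$
\end{lemma}

\pf Summing over $k$, set $\mathcal Tg=\pa_k\cB g_k-\int_\Om(\pa_{y_k}\mathcal N)(y,x-y)g_k(y)dy$. The identity follows by pairing $\dv g$ with the smooth function $y\mapsto\int\mathcal N(y,z)\varphi(y+z)dz$, where $\varphi\in C_c^\infty(\Om)$. For $g=bU$ the second term of $\mathcal Tg$ is at most $C\|b\|_{L^\infty}I_\beta|U|$. By density we may take $U$ smooth, and then
$$\pa_k\cB(bU_k)(x)-U_k(x)\pa_k\cB b(x)=\int_\Om(\pa_{z_k}\mathcal N)(y,x-y)(U_k(y)-U_k(x))b(y)dy .$$
The mean of $|U-U(x)|$ over $B_s(x)$ is at most $C\int_{B_s(x)}|\na U(y)||x-y|^{-2}dy\le Cs^{1-\beta}I_\beta|\na U|(x)$. We conclude by summing over dyadic $s\le2\,{\rm diam}\,\Om$. \thatsall

Next, we record the transport argument of \cite{Se} and a simple averaging lemma in the spirit of \cite{GLPS}.

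\begin{lemma}\label{det}
Let $\mathbb M\in C^1_c(\R^3)$ be a field of positive semidefinite symmetric matrices, and let $\mathcal K$ be a closed ellipsoid centered at $0$. There is a convex function $\Psi$ on $\R^3$ with $\na\Psi\in\mathcal K$ a.e. and
$$3|\mathcal K|^{1/3}\Big(\int(\det\mathbb M)^{1/2}dy\Big)^{2/3}\le-\int\dv\mathbb M\cdot\na\Psi\,dy .$$
\end{lemma}

\pf Put $f=(\det\mathbb M)^{1/2}$. We may assume $\mathcal D=\int f>0$. By \cite{Br,Mc} there is such a $\Psi$ whose gradient transports $f/\mathcal D$ to the uniform probability on $\mathcal K$, and whose pointwise Hessian satisfies $\det\na^2\Psi=|\mathcal K|f/\mathcal D$ a.e. on $\{f>0\}$. The distributional Hessian dominates the pointwise one, and $\mathbb M:\na^2\Psi\ge3(\det\mathbb M\det\na^2\Psi)^{1/3}$. Integration gives the result. \thatsall

\begin{lemma}\label{avg}
Let $\Sigma\in L^2(\R;H^1(\R^3))$ have compact support, let $0<\ka<1$, and put $\Sigma_v(y)=\int\Sigma(t,y+tv)dt$. For some $|v|\le1$,
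$$\|\Sigma_v\|_{\dot H^{1/2+\ka}}\le C\|\Sigma\|_{L^2}^{1-\ka}\|\na_x\Sigma\|_{L^2}^\ka .$$
\end{lemma}

\pf We have $\widehat{\Sigma_v}(\xi)=\widehat\Sigma(-v\cdot\xi,\xi)$, so $\int_{|v|\le1}|\widehat{\Sigma_v}(\xi)|^2dv\le C|\xi|^{-1}\int|\widehat\Sigma(\tau,\xi)|^2d\tau$. Multiply by $|\xi|^{1+2\ka}$, integrate in $\xi$, and use H\"older's inequality. \thatsall

Finally, we construct two stress fields for Section 4. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

\begin{lemma}\label{stress}
$(i)$ For $f\in\R^3$, $\nu\ge3|f|$ and $0<s\le1$, there is a symmetric field $Q\in C_c^\infty(B_3)$, depending smoothly on $(f,s)$ and vanishing for $s=1$, such that
$$\dv Q=(\eta_s-\eta)f,\qquad Q\ge-C\nu\Id,\qquad\int Q\,dy=0 .$$

$(ii)$ For $0<\alpha\le1$ and $0<r\le\ell$, there is a symmetric field $Z_{\alpha,\ell}\in C_c^\infty(B_{2\ell})$ with zero divergence and zero integral such that
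$$Z_{\alpha,\ell}\ge\big(\alpha^2(r+|y|)^{\alpha-2}1_{B_\ell}-C\ell^{\alpha-2}1_{B_{2\ell}}\big)\Id .$$
Here $C$ is an absolute constant.
\end{lemma}

\pf $(i)$ With $\hat y=y/|y|$, put $\Gamma=\zeta\,(\nu+3f\cdot\hat y)\,\hat y\otimes\hat y/(4\pi|y|^2)\ge0$. Then $\dv\Gamma=f\delta_0+k$, where $k$ is smooth and $\|k\|_{C^1}\le C\nu$. By Newton's theorem, $\eta_s-\eta=\Delta\phi_s$ with $\phi_s$ supported in $\overline{B_1}$ and bounded in $L^1$. Take
$$Q=(\eta_s-\eta)*\Gamma-\phi_s*(\na k+\na k^T-\dv k\,\Id).$$
The last bracket has divergence $\Delta k$, which gives the formula for $\dv Q$. The term $\eta_s*\Gamma$ is nonnegative, and the others are bounded by $C\nu$. Also $\int Q=-\int\dv Q\otimes y=0$.

$(ii)$ Take $Z_{\alpha,\ell}=\Delta\phi\,\Id-\na^2\phi$ with $\phi=\zeta(y/\ell)(r^2+|y|^2)^{\alpha/2}$. In $B_\ell$ its eigenvalues are sums of two eigenvalues of $\na^2\phi$, and so are at least $\alpha^2(r^2+|y|^2)^{\alpha/2-1}$. Outside $B_\ell$ it is bounded by $C\ell^{\alpha-2}$. \thatsall

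\section{Proof of Theorem \ref{Th}}

In this section $C$ depends only on the quantities named in Theorem \ref{Th}. Since $E-\cE$ is constant, we may take $\cE$ nonincreasing and right-continuous on $[0,\infty)$, with $\cE(0)\le\cE_0$ and $\mu\int_s^t\|\na u\|_{L^2}^2\le\cE(s)-\cE(t)$. It suffices to prove
\begin{equation}\label{contr}
\cE(7)\le(1-c)\cE(0)
\end{equation}
with $c=1/C>0$, because the argument applies to every time translate. Put
$$J_k=(k,7-k),\qquad\ve^2=\cE(0),\qquad D=\|\na u\|_{L^2(J_0\times\Om)},\qquad e=\rho|u|^2 .$$
We may assume $\ve>0$. Note that $D\le C\ve\le C$, that $\rho+P\le C(1+G)$, and that $\rho+P\le CG$ where $\rho\ge2\rho_s$.

We claim that for some $\ka\in(0,1/4]$,
\begin{equation}\label{claim}
\int_{J_2}\int_{\R^3}[\rho]_r[e]_r\,dxdt\le C\ve^2r^{-2+\ka},\qquad0<r\le1 .
\end{equation}
If $\rho\in L^\infty(0,\infty;L^q)$ with $q>3/2$, this is immediate from $[\rho]_r\le Cr^{-3/q}$. Steps 1 and 2 deduce \eqref{contr} from \eqref{claim} for any $\ga>1$. Steps 3--6 prove \eqref{claim} for $\ga>5/4$.

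\step{Step 1. A substitute for \eqref{sob}.}
Let $\beta=1-\ka/4$ and $Y(t)=\|I_\beta(\rho|u|)\|_{L^2(\R^3)}$. We have $[\rho|u|]_r^2\le[\rho]_r[e]_r$ and $I_\beta f\le C\sum_{r\in2^{\mathbb Z}}r^\beta[f]_r$ for $f\ge0$. Using \eqref{claim} for $r\le1$ and $[\rho]_r\le Cr^{-3}$ for $r>1$, we get
\begin{equation}\label{Y}
\|Y\|_{L^2(J_2)}\le C\ve,\qquad\int\rho|u|\,I_\beta g\,dx\le Y\|g\|_{L^2}\quad(g\ge0).
\end{equation}
Let $\theta=2(1-\beta)$ and $U\in H_0^1(\Om)$. Then $|U|^{1+\theta}\le CI_1(|U|^\theta|\na U|)=CI_\beta g$ with $g=I_{1-\beta}(|U|^\theta|\na U|)$. The Hardy-Littlewood-Sobolev and Sobolev inequalities give $\|g\|_{L^2}\le C\|\na U\|_{L^2}^{1+\theta}$. Moreover,
$$\int\rho|u||\xi|^{(1+\theta)/\theta}dx\le C\ve\|\xi\|_{L^{p_0}}^{(1+\theta)/\theta},\qquad p_0=\frac{2\ga(1+\theta)}{(\ga-1)\theta}.$$
H\"older's inequality for the measure $\rho|u|dx$ therefore yields, for a.e. $t\in J_2$ and all $U,\xi$,
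\begin{equation}\label{tri}
\int_\Om\rho|u||U||\xi|\,dx\le C(Y+\ve)\|\na U\|_{L^2}\|\xi\|_{L^{p_0}} .
\end{equation}
In particular,
\begin{equation}\label{kin}
\int_{J_2}\int_\Om e\,dxdt\le C\ve D .
\end{equation}

\step{Step 2. Proof of \eqref{contr}.}
Choose $b\in C^1[0,\infty)$ concave and nondecreasing, with $b(z)=z$ for $z\le2\rho_s$ and $b$ constant for $z\ge3\rho_s$. Put $f=b(\rho)-\overline{b(\rho)}$ and $P_s=\rho_s^\ga$. We have
$$(b(\rho)-\rho_s)^2\le CG,\qquad G\le C(P-P_s)(b(\rho)-\rho_s).$$
As in \cite{PS}, Jensen's inequality gives $\overline{b(\rho)}\le\rho_s$ and $\overline P\ge P_s$. Hence
\begin{equation}\label{coer}
\|f\|_{L^2}\le C\ve,\qquad\int_\Om G\,dx\le C\int_\Om(P-P_s)f\,dx .
\end{equation}

Let a superscript $\delta$ denote mollification in time. Take $\psi\in C_c^\infty(J_2)$ with $0\le\psi\le1$ and $\psi=1$ on $J_3$. We test \eqref{NS}$_2$ with $\psi\cB f^\delta$. To justify this, approximate $f^\delta$ boundedly, a.e., and in $C^1_tL^p_x$ for all $p<\infty$, by smooth functions with zero mean and compact support in $\Om$. The convective term passes to the limit by \eqref{tri}, and the pressure term by dominated convergence. We obtain
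$$\iint\psi(P-P_s)f^\delta=\iint\psi\,(S(u)-\rho u\otimes u):\na\cB f^\delta-\iint\psi'\rho u\cdot\cB f^\delta-\iint\psi\rho u\cdot\cB\pa_tf^\delta .$$
By \eqref{coer}, \eqref{tri} and Lemma \ref{bog}, the first integral on the right is at most $C\ve D$ in absolute value. Since $\rho\le2\rho_s+CG$, $\|\cB f^\delta\|_{L^\infty}\le C$ and $\|\cB f^\delta\|_{L^2}\le C\ve$, we have $\int\rho|\cB f^\delta|^2\le C\ve^2$. By \eqref{kin}, the second integral is at most $C\ve^{3/2}D^{1/2}$.

For the third, \eqref{ren} shows that $(b(\rho)u)^\delta$ has divergence in $L^2(\Om)$. By Hardy's inequality, its zero extension has divergence in $L^2(\R^3)$. With $F=(b(\rho)-\rho b'(\rho))\dv u$, Lemma \ref{comm} gives
$$\cB\pa_tf^\delta=\big(\cB(F-\overline F)-\mathcal T(b(\rho)u)\big)^\delta .$$
Lemma \ref{comm}, \eqref{Y} and \eqref{tri} show that, for a.e. $t$ and $t'$,
$$\int_\Om(\rho|u|)(t)\,\big|\cB(F-\overline F)-\mathcal T(b(\rho)u)\big|(t')\,dx\le C(Y(t)+\ve)\|\na u(t')\|_{L^2}.$$
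So the third integral is at most $C\ve D$, uniformly in $\delta$. Letting $\delta\to0$ and using \eqref{kin} and \eqref{coer}, we find
$$\cE(7)\le\int_{J_3}\cE\,dt\le C\ve^{3/2}D^{1/2}\le\frac12\cE(0)+C(\cE(0)-\cE(7)).$$
This is \eqref{contr}.

\medskip
It remains to prove \eqref{claim} for $\ga>5/4$. Fix
$$\ka=\min\Big\{\frac14,\ \frac{2\ga-5/2}{\ga+2}\Big\}.$$
We may assume that $r$ is small. We shall show that
\begin{equation}\label{tail}
\mathcal Q:=\frac{K^\ga r^3}{\ve^2}\iint_{\{t\in J_2,\ [\rho]_r>K\}}[e]_r\,dxdt\le Cr^{1/2-2\ka}\qquad\mbox{for }K\ge K_0:=r^{-2+\ka}.
\end{equation}
Integrating in $K$ then bounds the left side of \eqref{claim} by $C\ve^2(K_0+K_0^{1-\ga}r^{-5/2-2\ka})$. By the choice of $\ka$, this is at most $C\ve^2K_0$, as required.

\step{Step 3. The normal stress near the boundary.}
Let $d=\dist(\cdot,\pa\Om)$ and $n=\na d$, and let $\pi$ be the nearest point projection onto $\pa\Om$. In a collar $\{d\le d_0\}$, $d$ is $C^2$ and $\pi$ is Lipschitz. Fix a small $h_0>0$ depending on $\Om$, and let $r\le h\le h_0$ and $h\le\ell\le h^{1/2}$. Choose a maximal $\ell$-separated set $\{y_j\}\subset\pa\Om$; it has at most $C\ell^{-2}$ points. Put $n_j=n(y_j)$ and
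$$U_j=\{x\in\Om:\ d<5h,\ |x-y_j|<6\ell\}.$$
These cells have bounded overlap and volume at most $C\ell^2h$. Define
$$N_j=\int_{J_1}\!\int_{U_j}(\rho+P+\rho(u\cdot n_j)^2),\qquad w_j=\int_{J_1}\!\int_{U_j}(\rho+P+e),\qquad s_j=\|S(u)\|_{L^2(J_1\times U_j)},$$
$$a_j=N_j+(h/\ell)^2w_j+\ell h^{1/2}s_j,\qquad c_j=w_j+a_j .$$
Since $\sum w_j\le C(\ve^2+h)$ and $\sum s_j^2\le C\ve^2$, we have
\begin{equation}\label{sumc}
\sum_jc_j\le C(\ve^2+h).
\end{equation}
Put $L=|\log r|$. We prove that, for any set $\mathcal Z$ of $k\ge1$ indices,
\begin{equation}\label{normal}
\sum_{j\in\mathcal Z}a_j\le CL(k\ell^2h)^{1/2}+Ch^2/\ell^2 .
\end{equation}

Let $H=5h$, and let $\vartheta(\xi)=\min\{1,(2-\xi)_+\}$. Set
$$\xi(x)=\frac{\dist(\pi(x),\{y_j\}_{j\in\mathcal Z})}{11\ell(1+d/H)^{1/2}},\qquad g=\min\{d,H\}\,\vartheta(\xi).$$
Since $\pi$ is constant along normal lines,
$$\pa_ng=1_{\{d<H\}}\vartheta(\xi)+1_{\{1<\xi<2\}}\frac{\xi\min\{d,H\}}{2(H+d)} .$$
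Thus $0\le\pa_ng\le Ch/(h+d)$, and $\pa_ng=1$ on $U_j$ for $j\in\mathcal Z$. The tangential gradient $\na'g=\na g-n\pa_ng$ vanishes unless $1<\xi<2$, and
\begin{equation}\label{HJ}
|\na'g|^2\le C1_{\{1<\xi<2\}}\frac{\min\{d,H\}^2H}{\ell^2(H+d)}\le C\frac{h^2}{\ell^2}\pa_ng .
\end{equation}
The support of $g$ meets $\{d=z\}$ in area at most $Ck\ell^2(1+z/h)$, and $\int\pa_ng\,dx\le Ch$. Using $\ell^2\le h$, we get
$$\|\na g\|_{L^2}^2\le CLk\ell^2h+Ch^3/\ell^2\le CLk\ell^2h+Ch^4/\ell^4 .$$

Test \eqref{NS}$_2$ with $\psi(t)\chi(d)g\,n$. Here $\psi$ is a cutoff supported in $J_0$ and equal to $1$ on $J_1$, and $\chi$ is a cutoff supported in $[0,d_0)$ and equal to $1$ on $[0,d_0/2]$. This Lipschitz field is admissible: replace $g$ by $(g-\delta)_+$, mollify, and use dominated convergence. All terms in which $g$ is not differentiated are $O(h)$, and $h\le h^2/\ell^2$. By \eqref{HJ},
$$\rho(u\cdot n)(u\cdot\na g)\ge\tfrac12\rho(u\cdot n)^2\pa_ng-C(h/\ell)^2e .$$
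The viscous term is at most $C\|\na g\|_{L^2}$. Hence the integral of $P+\rho(u\cdot n)^2$ over $J_1\times\bigcup_{j\in\mathcal Z}U_j$ is bounded by the right side of \eqref{normal}. Now \eqref{normal} follows from $\rho\le1+P$, from $|n-n_j|^2\le C\ell^2\le Ch^2/\ell^2$ on $U_j$, and from $\sum_{j\in\mathcal Z}s_j\le Ck^{1/2}$.

Taking all cells, with $\ell=h^{1/2}$, gives in particular
\begin{equation}\label{layer}
\int_{J_1}\int_{\{d<h\}}P\,dxdt\le CLh^{1/2}.
\end{equation}

\step{Step 4. A determinant estimate in one cell.}
Assume from now on that $h\ge16r$. Let
$$V_j=\{x\in\Om:\ h\le d\le2h,\ |x-y_j|\le3\ell\}.$$
For fixed $h$ these sets cover the layer $\{h\le d\le2h\}$. Let $\Theta(t,x)$ be a product of cutoffs in $t$, $d/h$ and $|x-y_j|/\ell$ such that
\begin{align*}
&\Theta=1\quad\mbox{for }\tfrac32\le t\le\tfrac{11}2,\ \ \tfrac h2\le d\le3h,\ \ |x-y_j|\le4\ell,\\
&{\rm supp}\,\Theta\subset J_1\times\{\tfrac h4\le d\le4h,\ |x-y_j|\le5\ell\}.
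\end{align*}
Then $|\Theta_t|\le C$ and $|\na\Theta|\le C/h$. The component of $\na\Theta$ orthogonal to $n_j$ is at most $C(1/\ell+\ell/h)\le C/\ell$.

Put $\Sigma=\Theta[S(u)]_{2r}$, so that $\|\Sigma\|_{L^2}+r\|\na\Sigma\|_{L^2}\le Cs_j$. By Lemma \ref{avg}, we can fix $|v|\le1$ with
\begin{equation}\label{Sv}
\|\Sigma_v\|_{\dot H^{1/2+\ka}}\le Cr^{-\ka}s_j .
\end{equation}
Define
$$\mathbb M(y)=\int\big(\Theta\,[\rho(u-v)\otimes(u-v)+P\Id]_{2r}\big)(t,y+tv)\,dt .$$
By \eqref{NS},
$$(\pa_t+v\cdot\na)(\rho(u-v))+\dv(\rho(u-v)\otimes(u-v)+P\Id)=\dv S(u).$$
Mollifying, multiplying by $\Theta$ and integrating along the lines $t\mapsto(t,y+tv)$ gives
\begin{equation}\label{divM}
\dv\mathbb M=\dv\Sigma_v+\int\big([\rho(u-v)]_{2r}\Theta_t+[\rho(u-v)\otimes u+P\Id-S(u)]_{2r}\na\Theta\big)(t,y+tv)\,dt .
\end{equation}

We may assume $a_j>0$, since otherwise $\mathbb M=0$. Apply Lemma \ref{det} to the ellipsoid with semiaxis $a_j^{-1/2}$ along $n_j$ and semiaxes $c_j^{-1/2}\le a_j^{-1/2}$ orthogonal to $n_j$. We estimate the pairing of \eqref{divM} with $\na\Psi$ in three parts.

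Write $V=\na\Psi(x-tv)$. The inviscid terms are integrals of
$$\rho\,((u-v)\cdot V)(\Theta_t+u\cdot\na\Theta)+P\,V\cdot\na\Theta,$$
where $\rho,u,P$ are evaluated at $x'$, the factors $V,\Theta_t,\na\Theta$ are evaluated at $x$, and the measure is $\eta_{2r}(x-x')dx'dxdt$. By the Cauchy-Schwarz inequality they are bounded by
$$C\Big(\frac{N_j}{a_j}+\frac{w_j}{c_j}\Big)^{1/2}\Big(\frac{N_j}{h^2}+\frac{w_j}{\ell^2}\Big)^{1/2}\le C\frac{a_j^{1/2}}h .$$

The term $[S(u)]_{2r}\na\Theta$ contributes at most $Ca_j^{-1/2}s_j(\ell^2h)^{1/2}/h\le Ca_j^{1/2}/h$.

Finally, $\Sigma_v$ is supported within distance $5\ell$ of a segment of length at most $7$. Let $\chi$ be a cutoff equal to $1$ near this set and supported within $10\ell$ of the segment, with $|\na\chi|\le C/\ell$. Put $W=a_j^{1/2}\chi\na\Psi$. Then $\|W\|_{L^\infty}\le1$ and $\|W\|_{L^1}\le C\ell^2$. By convexity, $\int\chi|\na^2\Psi|\le C\int\chi\Delta\Psi=-C\int\na\chi\cdot\na\Psi$, so the total variation of $W$ is at most $C\ell$. Therefore
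$$\|W(\cdot+z)-W\|_{L^2}^2\le C\ell\min\{|z|,1\},\qquad\mbox{and hence}\qquad\|W\|_{\dot H^{1/2-\ka}}\le C\ell^{1/2}.$$
With \eqref{Sv} and $\ell\ge h$, this gives
$$\Big|\int\dv\Sigma_v\cdot\na\Psi\,dy\Big|\le Cr^{-\ka}s_j\ell^{1/2}a_j^{-1/2}\le Cr^{-\ka}a_j^{1/2}/h .$$

The ellipsoid has volume $\frac{4\pi}3a_j^{-1/2}c_j^{-1}$. We conclude that
\begin{equation}\label{upper}
\int(\det\mathbb M)^{1/2}dy\le Cr^{-3\ka/2}h^{-3/2}a_jc_j^{1/2}.
\end{equation}

\step{Step 5. A lower bound for the determinant.}
Let $A=\{(t,x)\in J_2\times V_j:[\rho]_r>K\}$, and let $\mathcal Q_j$ be the contribution of $A$ to $\mathcal Q$. Put
$$\Pi(y)=\int(\Theta[P]_{2r})(t,y+tv)dt,\qquad a(y)=\int(1_A[e]_r)(t,y+tv)dt,\qquad q(y)=\frac{K^\ga r^3}{\ve^2}a(y),$$
so that $\mathcal Q_j=\int q\,dy$. Where $[\rho]_r\ge K/2$, Jensen's inequality gives
\begin{equation}\label{jen}
K^\ga\le CK^{\ga-1}[\rho]_{2r}\le C[P]_{2r}.
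\end{equation}
Since $[e]_r\le C\ve^2r^{-3}$ and $e\le2\rho|u-v|^2+2\rho$, it follows that
\begin{equation}\label{qa}
q\le C\Pi,\qquad a\le C\tr\mathbb M .
\end{equation}

We next show that
\begin{equation}\label{pers}
\Pi(y)\tr\mathbb M(y)\ge C^{-1}r^2K^{\ga+1}\quad\mbox{if }a(y)>0 .
\end{equation}
Choose $t_*$ with $(t_*,y+t_*v)\in A$. Then $\Theta(t,y+tv)=1$ for $t_*\le t\le t_*+h/2$. By \eqref{NS}$_1$, the function $\phi(t)=[\rho]_r(t,y+tv)$ is Lipschitz there, and
$$|\phi'|\le Cr^{-1}[\rho]_{2r}^{1/2}\,[\rho|u-v|^2]_{2r}^{1/2}.$$
If $\phi>K/2$ on the whole interval, then $\tr\mathbb M\ge\Pi\ge C^{-1}K^\ga h$, which implies \eqref{pers}. Otherwise, integrate $\phi'$ up to the first time at which $\phi=K/2$. By \eqref{jen}, we get $r^2K^2\le CK^{1-\ga}\Pi\tr\mathbb M$, which is again \eqref{pers}.

Since $\mathbb M\ge\Pi\Id$, we have $\det\mathbb M\ge\Pi^2\tr\mathbb M/3$. By \eqref{qa} and \eqref{pers},
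$$C(\det\mathbb M)^2\ge q^3\cdot r^2K^{\ga+1}\cdot a=q^4\ve^2K/r\ge q^4\ve^2r^{-3+\ka}.$$
Combining this with \eqref{upper}, and using also $\int\Pi\,dy\le N_j$, we obtain
\begin{equation}\label{cell}
\mathcal Q_j\le C\min\big\{a_j,\ \ve^{-1/2}r^{3/4-7\ka/4}h^{-3/2}a_jc_j^{1/2}\big\}.
\end{equation}
Steps 4 and 5 also apply to the single interior cell $\{d\ge2h_0\}$, with a fixed cutoff, $h=\ell=h_0$, and the unit ball as ellipsoid. Its contribution to $\mathcal Q$ is at most $C\ve^{-1/2}r^{3/4-7\ka/4}$.

\step{Step 6. Proof of \eqref{tail}.}
Since $[e]_r\le C\ve^2r^{-3}$, any part of $\{t\in J_2,\ [\rho]_r>K\}$ contributes to $\mathcal Q$ at most $CK^\ga$ times its measure. On this set $K^\ga\le C[P1_{\{\rho>K/2\}}]_r\le C[G]_r$. Hence $\mathcal Q\le C\ve^2$, and \eqref{tail} holds if $\ve\le r^{1/4}$.

Suppose now that $\ve>r^{1/4}$. The interior cell contributes at most $Cr^{1/2-2\ka}$. The points within distance $32r$ of $\pa\Om$, on either side, contribute at most $CLr^{1/2}$ by \eqref{layer}. What remains is covered by at most $CL$ layers $\{h\le d\le2h\}$, where $h=2^{-i}h_0\ge16r$. In each layer choose
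$$\ell=\min\{hr^{-1/4},\ h^{1/2}\},$$
and number the cells so that $a_1\ge a_2\ge\cdots$.

Cells with $j<h^3/\ell^6$ occur only when $\ell=hr^{-1/4}$. By \eqref{cell} and \eqref{normal}, together they contribute at most $CLh^2/\ell^2=CLr^{1/2}$.

For $j\ge h^3/\ell^6$, \eqref{normal} gives $ja_j\le CL(j\ell^2h)^{1/2}$. Hence $\sum a_j^2\le CL^3\ell^2h$ over these indices. By \eqref{sumc} and the choice of $\ell$,
$$h^{-3/2}\sum_{j\ge h^3/\ell^6}a_jc_j^{1/2}\le CL^2\frac\ell h(\ve+h^{1/2})\le CL^2(\ve r^{-1/4}+1)\le CL^2\ve r^{-1/4}.$$
By \eqref{cell}, these cells contribute at most $CL^2\ve^{1/2}r^{1/2-7\ka/4}$. Summing over the layers gives \eqref{tail}. This proves \eqref{claim}, and with it Theorem \ref{Th}. \thatsall

\section{Proof of Theorem \ref{Th2}}

Call a smooth triple $(\rho,u,R)$ on $[0,\infty)\times\overline\Om$ a {\it subsolution} if the following conditions hold:

$\bullet$ $\rho>\rho_s/2$, $\overline\rho=\rho_s$, $u$ vanishes near $\pa\Om$, and $R$ is symmetric and positive definite.

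$\bullet$ The rows of the following tensor are divergence free in $(t,x)$:
\begin{equation}\label{T}
\mathbb T=\begin{pmatrix}\rho&\rho u^T\\ \rho u&\rho u\otimes u+P(\rho)\Id-S(u)+R\end{pmatrix}.
\end{equation}

$\bullet$ For all $t$,
\begin{equation}\label{en}
\cE(t)+\frac12\int_\Om\tr R\,dx=E_*(t).
\end{equation}
One example is $\rho=\rho_s$, $u=0$, $R=2E_*(t)\Id/(3|\Om|)$.

\begin{lemma}\label{pert}
There is an absolute constant $c_0>0$ with the following property. Let $(\rho,u,R)$ be a subsolution, and let $T,\delta_*>0$ and $\ga\le q<3/2$. Then there is a subsolution $(\rho^+,u^+,R^+)$, equal to $(\rho,u,R)$ for $t\ge T$, such that
$$\sup_t\big(\|\rho^+-\rho\|_{L^q}+\|u^+-u\|_{H^1}\big)\le\delta_*,\qquad\int_0^T\!\!\int_\Om\tr R^+\le(1-c_0)\int_0^T\!\!\int_\Om\tr R .$$
\end{lemma}

We first derive the theorem from this lemma. We may assume that $\delta$ is nonincreasing, and so small that $\|U\|_{H^1}\le\delta(t)$ implies $\int S(U):\na U\le-E_*'(t)$. Take $\ga\le q_k\uparrow3/2$ and start from the example above. At stage $k$, apply Lemma \ref{pert} finitely many times with $T=k$ and $q=q_k$. This gives subsolutions $(\rho_k,u_k,R_k)$ with $\int_0^k\int\tr R_k\le1/k$, whose increments in $C_t(L^{q_k}\times H^1)$ are as small as we choose.

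We make the increments summable, and so small that the limit $(\rho,u)$ satisfies the bound by $\delta(t)$. The limit is continuous in time with values in $L^q\times H^1_0$, and bounded in $L^q$, for each $q<3/2$. Let $\Lambda_k=\max_{[0,k]\times\overline\Om}\rho_k|u_k|^2$. We also make the increments after stage $k$ so small that
$$\int_0^k\!\!\int_\Om\big|\min\{\rho|u|^2,\Lambda_k\}-\rho_k|u_k|^2\big|\le1/k .$$
This is possible because the integral is continuous under convergence in measure.

By Fatou's lemma, $\cE(t)\le E_*(t)$ for all $t$. On bounded time intervals, the last display gives $(\rho_k|u_k|^2-\rho|u|^2)_+\to0$ in $L^1$, and dominated convergence gives the same for the negative part. Thus $\rho_k|u_k|^2\to\rho|u|^2$ in $L^1$. By Vitali's theorem, $\rho_ku_k\otimes u_k$ and $\rho_ku_k$ converge in $L^1$ as well. Since $R_k\to0$ in $L^1$, the limit solves \eqref{NS}, and $\cE=E_*$ a.e.

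Each smooth pair satisfies \eqref{ren} and the extended continuity equation, and these pass to the limit. The energy inequality holds by the choice of $\delta$. Finally, $\rho u$ is continuous in measure and bounded in $L^{2\ga/(\ga+1)}$, and hence is continuous in $L^1$. Choose $t_0\in(0,1)$ with $\cE(t_0)=E_*(t_0)$ and take it as the initial time. This gives Theorem \ref{Th2}.

It remains to prove Lemma \ref{pert}.

\step{Step 1. Localization and parameters.}
There are finitely many disjoint cylinders in $(0,T)\times\Om$ of the form
$$J\times(x_0+AB_6),\qquad A=aR_0^{1/2},\quad a>0,$$
where $R_0$ is a constant matrix with $R_0/2\le R\le2R_0$ on the cylinder, whose union carries at least an absolute fraction of $\int_0^T\int\tr R$. To find them, take small space-time cubes on which $R$ is nearly constant, and pack a fixed fraction of each with translates of a small ellipsoid. We perturb in all cylinders at once, and describe the construction in one of them, using the variable $y=A^{-1}(x-x_0)$. Let $e_1$ be a unit eigenvector for the largest eigenvalue $|R_0|$ of $R_0$.

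For small $\ka>0$ and $r\to0$, set
\begin{gather*}
M=r^{1-\ka},\qquad\tau=M^{1/2}r^{-\ka},\qquad\omega=c_1a^{-1}M^{-1/2},\qquad\Lambda=|\log r|/\tau,\\
F=r^{-2(\ga-1)-\ga\ka},\qquad\ell=r^{2\ka}/F,
\end{gather*}
where $c_1$ is an absolute constant fixed below. Since $10(\ga-1)<1/2$ and $q<3/2$, we can fix $\ka$ so small that
\begin{equation}\label{par}
\tau\ell^{-5}\to0,\qquad M^qr^{3-3q}\to0,\qquad M\Lambda^2\to0,\qquad\omega\tau\to\infty .
\end{equation}
In particular $r\ll\ell\ll1$. From now on $C$ may depend on the given subsolution, the cylinders and $\ka$, but not on $r$. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $r\to0$.

\step{Step 2. One lump.}
Choose cutoffs with values in $[0,1]$ as follows: $\theta\in C_c^\infty(0,1)$ equals $1$ on $[\frac13,\frac23]$, and $\xi\in C_c^\infty(\frac13,\frac23)$ equals $1$ on $[\frac25,\frac35]$. For $z\in B_1$ and $0\le t\le\tau$, put
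$$s(t)=r^{\theta(t/\tau)},\qquad X(t)=z+\xi(t/\tau)\sin(\omega t)e_1,$$
$$\rho_b=M\eta_s(y-X),\qquad w=X'+\frac{s'}s(y-X),\qquad\rho_f=M\eta(y-X).$$
Thus the mass $M$ is compressed to radius $r$, oscillates, and expands again. It moves only when $s=r$. We have $|s'|\le C\Lambda s$ and $|s''|\le C\Lambda^2s$. A direct computation gives
$$\pa_t\rho_b+\dv(\rho_bw)=0,\qquad\pa_t(\rho_bw)+\dv(\rho_bw\otimes w)=\rho_bX''-\na\varpi .$$
Here $\varpi=Ms''s^{-2}\tilde\eta((y-X)/s)$, and $\tilde\eta$ is the function supported in $\overline{B_1}$ with $\na\tilde\eta=-y\eta$. Hence
\begin{equation}\label{varpi}
|\varpi|\le CM\Lambda^2s^{-1}1_{B_s(X)} .
\end{equation}
Let $Q$ be the field of Lemma \ref{stress}$(i)$, evaluated at $y-X$, with $f=-MX''$ and $\nu=3M\max|X''|$. Then
$$\mathbb A=\rho_b(1,w)\otimes(1,w)-\rho_f(1,X')\otimes(1,X')+\begin{pmatrix}0&0\\0&Q+\varpi\Id\end{pmatrix}$$
is divergence free in $(t,y)$, and vanishes near $t=0$ and $t=\tau$. For small $r$, the quantities $M|X'|^2$ and $M|X''|$ are bounded by an absolute multiple of $c_1^2a^{-2}$. We fix $c_1$ so that
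\begin{equation}\label{take}
A(Q-\rho_fX'\otimes X')A\ge-R_0/4 .
\end{equation}
For small $r$ we also have
\begin{equation}\label{gain}
\frac1\tau\int_0^\tau M|AX'|^2dt\ge\frac{c_1^2}{20}|R_0| .
\end{equation}

\step{Step 3. Confinement of the lumps.}
Repeat Step 2 on consecutive time intervals of length $\tau$, with $z$ running cyclically through $\ell\mathbb Z^3\cap B_1$. One cycle takes a time $T_*$ comparable to $\tau\ell^{-3}=o(1)$. We fill $J$ in this way, except for margins of length between $2T_*$ and $3T_*$ at its ends. We keep the same notation for the resulting functions, and set $\rho_b,\rho_f,Q,\varpi$ equal to zero in the margins.

On each interval of length $\tau$, let $\theta_1(t)$ be a compactly supported cutoff that equals $1$ wherever $s\ne1$. For a large constant $C_*$ put
$$Z=C_*\theta_1\big(M\Lambda^2Z_{1,1}+Fr^{-\ka}Z_{\ka,\ell}\big)(y-X),\qquad h=C'C_*\theta_1Fr^{-\ka}\ell^{-2}\zeta\Big(\frac{y-X}{2\ell}\Big),$$
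where $C'$ is the constant in Lemma \ref{stress}$(ii)$. Then $\dv Z=0$ and $\int Z\,dy=0$. Since $r\le s\le1$, that lemma gives
\begin{equation}\label{dom}
Z+h\Id\ge C^{-1}C_*\theta_1\big(M\Lambda^2s^{-1}+Fs^{-2}1_{\{s\le\ell\}}\big)1_{B_s(X)}\Id-o(1)\Id,
\end{equation}
with $C$ independent of $C_*$.

We supply the large term $h\Id$ by means of inertia. In a time window of length $2T_*$, each center $z$ occurs at most three times. For a given $y$ and a given phase in $[0,\tau]$, only boundedly many centers satisfy $|y-X|\le4\ell$. Since $Fr^{-\ka}\ell=r^\ka$, it follows that
\begin{equation}\label{equi}
\int_{t-T_*}^{t+T_*}|\na^ih(t',y)|\,dt'\le CC_*r^\ka\tau\ell^{-3-i},\qquad0\le i\le3 .
\end{equation}
Let $\sigma\le C/T_*$ be a smooth even probability density supported in $(-T_*,T_*)$. Let $\mathcal G$ be the solution of $\mathcal G''=\delta_0-\sigma$ supported in $[-T_*,T_*]$, so that $|\mathcal G'|\le1$ and $|\mathcal G|\le T_*$. Put $W=\mathcal G*_th$. By \eqref{equi} and \eqref{par},
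\begin{equation}\label{W}
W_{tt}=h-\sigma*_th=h+o(1),\qquad\|W_t\|_{C^2_y}+\|W\|_{C^3_y}\le CC_*(\tau\ell^{-5}+\tau^2\ell^{-9})=o(1).
\end{equation}
The tensor
$$\mathbb D=\mathbb A+\begin{pmatrix}\Delta W&-\na W_t^T\\-\na W_t&Z+W_{tt}\Id\end{pmatrix}$$
is smooth, divergence free and compactly supported in $J\times B_6$. With $\hat A={\rm diag}(1,A)$, the tensor $\hat A\mathbb D\hat A$ is divergence free in $(t,x)$. We define $(\rho^+,u^+,R')$ by writing $\mathbb T+\hat A\mathbb D\hat A$ in the form \eqref{T}.

\step{Step 4. Size of the perturbation and positivity of the stress.}
Put $v=Aw$, and define
$$\tilde\rho=\rho-\rho_f+\Delta_yW,\qquad\tilde\rho\tilde u=\rho u-A(\rho_fX'+\na_yW_t),\qquad\vartheta=\frac{\rho_b}{\tilde\rho+\rho_b}.$$
By \eqref{W} and $M\omega\to0$, we have $(\tilde\rho,\tilde u)\to(\rho,u)$ in $C^1_x$, uniformly in $t$. Moreover,
\begin{gather}
\rho^+=\tilde\rho+\rho_b,\qquad u^+=\tilde u+\vartheta(v-\tilde u),\nonumber\\
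\rho^+u^+\otimes u^+=\tilde\rho\tilde u\otimes\tilde u+\rho_bv\otimes v-\tilde\rho\vartheta(v-\tilde u)\otimes(v-\tilde u).\label{mix}
\end{gather}
In particular, $\rho^+>\rho_s/2$ for small $r$, and $\|\rho^+-\rho\|_{L^q}=o(1)$ by \eqref{par}. The total mass is unchanged.

Let $H=Ms^{-3}$ and $k=\min\{H,H^{\ka/10}\}$, so that $k\le H^\alpha$ for $\ka/10\le\alpha\le1$. From $|\na\eta|\le C\eta^{1-\ka/10}$ we get $\vartheta+s|\na\vartheta|\le Ck$. Therefore
\begin{equation}\label{grad}
|\na(u^+-\tilde u)|\le Ck\big(s^{-1}+\Lambda+\omega r^{-1}1_{\{s=r\}}\big)1_{B_s(X)} .
\end{equation}
Using $k^2\le H^{1/3}$, $k^2\le H$ and $k^2\le r^{-3\ka/5}$ for the three terms respectively, we find
$$\|\na(u^+-\tilde u)\|_{L^2}^2\le C\big(M^{1/3}+M\Lambda^2+r^{2\ka/5}\big)=o(1).$$
Thus $\|u^+-u\|_{H^1}=o(1)$.

By \eqref{mix} and \eqref{W},
\begin{align*}
R'={}&R+A(Q-\rho_fX'\otimes X')A+\tilde\rho\vartheta(v-\tilde u)\otimes(v-\tilde u)\\
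&+A(Z+h\Id+\varpi\Id)A+\mathcal R+o(1),
\end{align*}
where $\mathcal R=S(u^+-\tilde u)-(P(\rho^+)-P(\tilde\rho))\Id$ is supported where $|y-X|\le s$. By \eqref{grad},
$$|\mathcal R|\le C\big(H+H^\ga+ks^{-1}+k\Lambda+k\omega r^{-1}1_{\{s=r\}}\big).$$
If $s>\ell$, this is at most $C(M\ell^{-4}+M\Lambda\ell^{-3})=o(1)$. If $s\le\ell$, then
$$s^2|\mathcal R|\le C\big(M/r+M^\ga r^{2-3\ga}+M^{1/3}+M^{2/3}\Lambda+r^{1-3\ka/10}\omega\big)\le CF .$$
For any fixed $C_*$ and small $r$, these constants and the one in \eqref{varpi} do not depend on $C_*$. So we can fix $C_*$ such that \eqref{dom} dominates both $\varpi$ and $\mathcal R$, up to $o(1)$. With \eqref{take} and $R_0\le2R$, this gives
\begin{equation}\label{pos}
R'\ge R/2-o(1)\Id .
\end{equation}

\step{Step 5. The energy.}
The spatial block of $\mathbb D$ has integral $o(1)$ over $y$. Indeed, $Q$ and $Z$ have zero integral, the difference $\rho_bw\otimes w-\rho_fX'\otimes X'$ and $\varpi$ have integrals $O(M\Lambda^2)$, and $W_{tt}$ has integral $O(r^\ka)$. Also $\int S(u^+-u)dx=0$, and $\rho^+\to\rho$ in $L^\ga$. Taking the trace of the spatial block in \eqref{T}, we obtain
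$$\cE^+(t)+\frac12\int_\Om\tr R'dx=E_*(t)+o(1),$$
where $\cE^+$ is the relative energy of $(\rho^+,u^+)$. Hence \eqref{en} is restored by setting $R^+=R'+c(t)\Id$, where $c=o(1)$ is smooth and supported in $(0,T)$. By \eqref{pos}, $(\rho^+,u^+,R^+)$ is a subsolution for small $r$.

Finally, $\int\tilde\rho\vartheta|v-\tilde u|^2dx\le C(M+M\Lambda^2+r^3\omega^2)=o(1)$. By \eqref{en} and \eqref{mix}, summing over the cylinders,
$$\int_\Om\tr(R-R^+)dx=2(\cE^+-\cE)=\sum\int\rho_b|v|^2dx+o(1)\ge\sum M|AX'|^2\det A+o(1).$$
By \eqref{gain}, each cylinder contributes at least $c_1^2|J||R_0|\det A/40$ to the time integral of the last sum. This is an absolute fraction of the integral of $\tr R$ over that cylinder. Lemma \ref{pert} follows by taking $r$ small, and the proof of Theorem \ref{Th2} is complete. \thatsall

\end{document}
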